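\documentclass[reqno]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Ztop}[1]{Z^{\mathrm{top}}_{#1}}
\newcommand{\Zbot}[1]{Z^{\mathrm{bot}}_{#1}}
\newcommand{\coef}[2]{\langle #1\rangle_{#2}}

\begin{document}

\title[An elementary derivation of the row configuration probability]
{An elementary derivation of the row configuration probability
in the six-vertex model with domain wall boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


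\begin{abstract}
The multiple integral representation of Colomo and Pronko for the row
configuration probability of the domain-wall six-vertex model is derived,
for arbitrary weights, directly from the weight of one horizontal line.
The parts of the lattice above and below the row are both treated by a
single summation lemma, which follows from a three-term recurrence. The
proof is self-contained and does not use the Yang--Baxter algebra, the
inhomogeneous Izergin--Korepin formula, or orthogonal polynomials. The same
lemma gives the integral for the emptiness formation probability.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Exact formulae for correlation functions of integrable lattice models are
hard to obtain when the boundary conditions destroy translation invariance.
The standard test case is the six-vertex model with domain wall boundary
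conditions \cite{K82}. Its partition function is given by the
Izergin--Korepin determinant \cite{I87}, but much less is known about
correlations far from the boundary.

Two results of this kind are due to Colomo and Pronko. In \cite{CP08} they
wrote the emptiness formation probability as a multiple integral. In
\cite{CP11} they did the same for the row configuration probability, which
is the distribution of all vertical arrows between two adjacent horizontal
lines. Up to normalisation it is a product of two partition functions,
$Z^{\mathrm{top}}$ and $Z^{\mathrm{bot}}$, and each of these is an
$s$-fold integral, where $s$ is the number of the row.

The derivation in \cite{CP11} takes $Z^{\mathrm{top}}$ from the equivalence
of the algebraic and coordinate Bethe Ans\"atze \cite{IKR87}. For
$Z^{\mathrm{bot}}$ it applies the Yang--Baxter algebra to the fully
inhomogeneous model, inserts the Izergin--Korepin formula, and takes the
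homogeneous limit. The result is then rewritten through orthogonal
polynomials and converted into an integral by a relation from \cite{CP08}.
The formulae were used further in \cite{CCP19} and revisited in
\cite{CDP21}, again within the quantum inverse scattering method.

Here we give a short proof which needs only geometric sums, Cauchy's
formula, and linear algebra. The two partition functions obey mutually
transposed recursions, and transposition amounts to inverting the parameter
of a line. One summation lemma therefore solves both recursions. It gives
$Z^{\mathrm{top}}$ as a Bethe wave function, and $Z^{\mathrm{bot}}$ as a
Taylor coefficient of an expression built from the partition function with
$s$ modified lines. That partition function is a determinant, whose rows we
identify by their orders of vanishing at one point.

Several ingredients are known, although we prove all of them. The summation
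lemma expresses the cancellation of unwanted terms in the coordinate Bethe
Ansatz \cite{L67}. In the form used here it is a generating function
version of Fischer's lemma for monotone triangles \cite[Lemma~1]{F09}, and
section~3 follows her argument; see also \cite{AF21}. The determinant
identity \eqref{Dn} comes from \cite{AFKNT20}, and its short proof from
\cite[Lemma~4.1]{FH22}. Formula \eqref{Zh} was obtained from the
Izergin--Korepin determinant in \cite{CP08}; see also \cite{B12}. The
partition function with modified lines serves as a generating function for
the distribution of a row in \cite{GL23}, and for alternating sign matrices
the counts with a prescribed top row appear as expansion coefficients in
\cite{F09b}. The main step which we have not found elsewhere is the use of
the transposed lemma in section~4. It replaces both the algebraic Bethe
Ansatz calculation and any appeal to the orthogonality of Bethe wave
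functions \cite{TW08,BCPS15}.

In section~2 we state the result and compute the weight of a line.
Sections~3 and~4 contain the proof, for $Z^{\mathrm{top}}$ and
$Z^{\mathrm{bot}}$ respectively. Section~5, which is not needed for the
proof, treats the emptiness formation probability.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The model, the row configuration probability, and the weight of a line}

Take $N$ horizontal lines, numbered from the top, and $N$ vertical lines,
numbered from the right. Each edge carries an arrow, and two arrows enter
and two leave each vertex. The external arrows point outwards on the
horizontal lines and inwards on the vertical ones. A vertex has weight $c$
if its two horizontal arrows are opposite. Otherwise it has weight $a$ if
its arrows point right and up, or left and down, and weight $b$ if they
point right and down, or left and up. The partition function $Z_N$ is the
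sum over configurations of the product of the vertex weights. We take
$a,b,c>0$ and put
\begin{equation}
t=\frac{b}{a},\qquad \Delta=\frac{a^2+b^2-c^2}{2ab}.
\end{equation}

The $s$th row consists of the vertical edges just below the $s$th
horizontal line. It carries $s$ up arrows, say at positions
$\br=(r_1,\dots,r_s)$, where $1\leq r_1<\dots<r_s\leq N$. Let $\Ztop{\br}$
and $\Zbot{\br}$ be the partition functions of the first $s$ and of the
last $N-s$ horizontal lines, with the arrows of this row fixed. The row
configuration probability is
\begin{equation}
H_{N,s}^{(\br)}=\Ztop{\br}\,\Zbot{\br}/Z_N .
\end{equation}
Define $h_N(z)=\sum_{r=1}^N H_{N,1}^{(r)}z^{r-1}$, so that $h_N(1)=1$, and
\begin{equation}\label{hNs}
h_{N,s}(z_1,\dots,z_s)=
\frac{\det_{1\leq j,k\leq s}\{z_k^{s-j}(z_k-1)^{j-1}h_{N-s+j}(z_k)\}}
{\prod_{j<k}(z_k-z_j)}.
\end{equation}
We write $\oint_{C_x}$ for integration of every variable over a small
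positively oriented circle around $x$. The result of \cite{CP11} is the
following.

\begin{theorem}
For $1\leq s\leq N$ and $1\leq r_1<\dots<r_s\leq N$,
\begin{multline}\label{top}
\Ztop{\br}=c^sa^{s(N-1)}\prod_{j=1}^s t^{r_j-j}
\oint_{C_1}\prod_{j=1}^s\frac{w_j^{r_j-1}}{(w_j-1)^s}
\\ \times
\prod_{j<k}\big[(w_j-w_k)(t^2w_jw_k-2\Delta tw_j+1)\big]
\frac{\rmd^s w}{(2\pi\rmi)^s}
\end{multline}
and
\begin{multline}\label{bot}
\Zbot{\br}=Z_N\frac{\prod_{j=1}^s t^{j-r_j}}{c^sa^{s(N-1)}}
\oint_{C_0}\prod_{j=1}^s\frac{1}{z_j^{r_j}}
\prod_{j<k}\frac{z_k-z_j}{t^2z_jz_k-2\Delta tz_j+1}
\\ \times
h_{N,s}(z_1,\dots,z_s)\,\frac{\rmd^s z}{(2\pi\rmi)^s}.
\end{multline}
\end{theorem}

Both sides of each formula are rational in $a,b,c$, so the formulae extend
to all complex weights for which they are defined.

Throughout the paper we use the functions
\begin{equation}
e(u,v)=uv-2\Delta u+1,\qquad f(u,v)=\frac{e(u,v)}{v-u},\qquad
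A_s=\prod_{1\leq j<k\leq s}f(u_j,u_k).
\end{equation}
Note that $e(t,t)=(c/a)^2$, and that $A_s/f(u_j,u_{j+1})$ is symmetric in
$u_j,u_{j+1}$. Let $\cP_s$ be the set of strictly increasing $s$-tuples of
positive integers, and let $|\br|=r_1+\dots+r_s$.

Consider one horizontal line, with up arrows at positions $\bq$ above it
and $\br$ below it. By the ice rule, the horizontal arrow just to the left
of column $x$ points right or left according as
$\#\{j:r_j\leq x\}-\#\{j:q_j\leq x\}$ is $0$ or $1$, and no other value can
occur. At the left boundary the value is $1$. Hence the line can be filled,
and then in only one way, exactly when $\bq\in\cP_{s-1}$ and $\br\in\cP_s$
for some $s$, and
\begin{equation}\label{inter}
r_1\leq q_1\leq r_2\leq\dots\leq q_{s-1}\leq r_s .
\end{equation}
Let $n_-$, $n_0$, $n_+$ count the indices $j$ with $q_j=r_j$, with
$r_j<q_j<r_{j+1}$, and with $q_j=r_{j+1}$, respectively. The line has
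$2n_0+1$ vertices of weight $c$. Those of weight $b$ lie in the columns $x$
with $q_{j-1}<x<r_j$, where $q_0=0$, and in the columns $x=q_j=r_{j+1}$.
Their number is
\begin{equation}\label{m}
m=r_1-1+\sum_{j=1}^{s-1}|r_{j+1}-q_j-1|=|\br|-|\bq|-s+2n_+ .
\end{equation}
The weight of the line is therefore $ca^{N-1}W(\br,\bq;t)$, where
\begin{equation}\label{W}
W(\br,\bq;v)=v^{m}\,e(v,v)^{n_0}.
\end{equation}
We use this definition for all $\bq\in\cP_{s-1}$ and $\br\in\cP_s$
satisfying \eqref{inter}, with no upper bound on the positions, and put
$W=0$ when \eqref{inter} fails.

The weight $W$ factorises in two ways. For $y<y'$ let
\begin{equation}
\mu_v(y,x,y')=
\begin{cases}
v^{-1}, & x=y,\\
v+v^{-1}-2\Delta=e(v,v)/v, & y<x<y',\\
v, & x=y'.
\end{cases}
\end{equation}
Then, under \eqref{inter} and with $q_0=0$, $q_s=\infty$,
\begin{align}
W(\br,\bq;v)&=v^{|\br|-|\bq|-1}\prod_{j=1}^{s-1}\mu_v(r_j,q_j,r_{j+1})
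\label{W1}\\
&=\frac{v^{|\br|-|\bq|}}{e(v,v)}\prod_{j=1}^{s}\mu_{1/v}(q_{j-1},r_j,q_j).
\label{W2}
\end{align}
Indeed, the first product is $v^{n_+-n_-}(e(v,v)/v)^{n_0}$, and
$n_-+n_0+n_+=s-1$. The second product has one more factor $e(v,v)/v$,
because $n_0+1$ of the $r_j$ coincide with no $q_k$.

We now give the $k$th horizontal line its own parameter $u_k$, and define
polynomials $\psi_\br$ and $\chi_\br$ by the transposed recursions
\begin{align}
\psi_\br(u_1,\dots,u_s)&=\sum_{\bq\in\cP_{s-1}}
W(\br,\bq;u_s)\,\psi_\bq(u_1,\dots,u_{s-1}),
\label{recpsi}\\
\chi_\bq(u_s,\dots,u_N)&=\sum_{\br\in\cP_s}
W(\br,\bq;u_s)\,\chi_\br(u_{s+1},\dots,u_N).
\label{recchi}
\end{align}
They start from $\psi_\varnothing=1$ and from
$\chi_\br=\delta_{\br,(1,\dots,N)}$ for $\br\in\cP_N$. The sums are finite,
since $\chi_\br=0$ for $r_s>N$. The whole lattice gives the polynomial
\begin{equation}\label{cZ}
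\cZ_N(u_1,\dots,u_N)=\psi_{(1,\dots,N)}=\chi_\varnothing
=\sum_{\br\in\cP_s}\psi_\br\,\chi_\br\qquad(0\leq s\leq N).
\end{equation}
When all $u_k$ equal $t$, we recover the original model:
\begin{equation}\label{norm}
\Ztop{\br}=(ca^{N-1})^s\psi_\br,\qquad
\Zbot{\br}=(ca^{N-1})^{N-s}\chi_\br,\qquad
Z_N=(ca^{N-1})^N\cZ_N .
\end{equation}
Finally, $\psi_{(r)}(u)=u^{r-1}$, so \eqref{cZ} with $s=1$ gives
\begin{equation}\label{hZ}
h_N(z)=\frac{\cZ_N(tz,t,\dots,t)}{\cZ_N(t,t,\dots,t)}.
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of $\Ztop{\br}$}

We begin with the summation lemma. Fix $v\neq0$, and consider polynomials
in the quantities $u_k^{\pm1}$ and $(u_k-v)^{-1}$, $1\leq k\leq n$. Call
such a function \emph{negligible} if it is a sum of terms
$e(u_{j+1},u_j)K$, where $1\leq j<n$ and $K$ is a function of the same kind
which is symmetric in $u_j,u_{j+1}$.

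\begin{lemma}
Let $y_0<y_1<\dots<y_n$ be integers, and put
\begin{equation*}
\alpha_j=f(u_j,v)\,(u_j/v)^{y_{j-1}},\qquad
\beta_j=f(v,u_j)\,(u_j/v)^{y_j}.
\end{equation*}
Then the difference of
\begin{equation*}
S_n=\sum_{\substack{x_1<\dots<x_n\\ y_{j-1}\leq x_j\leq y_j}}
\prod_{j=1}^n\mu_v(y_{j-1},x_j,y_j)\,(u_j/v)^{x_j}
\quad\text{and}\quad
T_n=\sum_{i=0}^n\alpha_1\cdots\alpha_i\,\beta_{i+1}\cdots\beta_n
\end{equation*}
is negligible.
\end{lemma}

\begin{proof}
Summing a geometric progression gives
\begin{equation*}
\sum_{x=y_{j-1}}^{y_j}\mu_v(y_{j-1},x,y_j)\,(u_j/v)^x=\alpha_j+\beta_j .
\end{equation*}
Thus $S_0=T_0=1$ and $S_1=T_1$. For $n\geq2$, sum over $x_n$ without regard
to $x_{n-1}$, and then remove the terms with $x_{n-1}=x_n=y_{n-1}$. In
these terms the last two factors $\mu_v$ multiply to $1$, and the condition
$x_{n-2}<x_{n-1}$ is automatic. Hence
\begin{equation*}
S_n=S_{n-1}(\alpha_n+\beta_n)-S_{n-2}\,\kappa,\qquad
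\kappa=(u_{n-1}u_n/v^2)^{y_{n-1}}.
\end{equation*}
The relation $T_n=T_{n-1}\beta_n+\alpha_1\cdots\alpha_n$, used for $n$ and
for $n-1$, gives
\begin{equation*}
T_n=T_{n-1}(\alpha_n+\beta_n)-T_{n-2}\,\beta_{n-1}\alpha_n .
\end{equation*}
The two recurrences differ by a negligible term. Indeed, the identity
$e(v,x)e(y,v)+(v-x)(v-y)=e(v,v)e(y,x)$ shows that
\begin{equation*}
\kappa-\beta_{n-1}\alpha_n
=e(u_n,u_{n-1})\,\frac{e(v,v)\,\kappa}{(v-u_{n-1})(v-u_n)}.
\end{equation*}
A negligible function stays negligible when it is multiplied by a function
of the later variables, so the lemma follows by induction.
\end{proof}

Let $\Sym_s$ denote the sum over all permutations of $u_1,\dots,u_s$. We
claim that $\psi_\br$ is the Bethe wave function
\begin{equation}\label{bethe}
\psi_\br(u_1,\dots,u_s)=\Sym_s\Big[A_s\prod_{j=1}^s u_j^{r_j-1}\Big].
\end{equation}
This is true for $s=0$. Assume it for $s-1$, and put $v=u_s$, $n=s-1$,
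$y_j=r_{j+1}$. Then \eqref{recpsi} and \eqref{W1} give
\begin{equation*}
\psi_\br=v^{|\br|-1}\Sym_{s-1}
\Big[\frac{A_{s-1}\,S_{s-1}}{u_1\cdots u_{s-1}}\Big].
\end{equation*}
Since $A_{s-1}\,e(u_{j+1},u_j)$ is antisymmetric in $u_j,u_{j+1}$,
negligible terms drop out, and we may replace $S_{s-1}$ by $T_{s-1}$. The
$i$th term of $T_{s-1}$ then contributes $\Sym_{s-1}$ of
\begin{equation*}
A_{s-1}\,v^{r_{i+1}-1}\prod_{j\leq i}f(u_j,v)\,u_j^{r_j-1}
\prod_{i<j<s}f(v,u_j)\,u_j^{r_{j+1}-1}.
\end{equation*}
This is the bracket in \eqref{bethe} evaluated at
$(u_1,\dots,u_i,v,u_{i+1},\dots,u_{s-1})$. The sum over $i$ proves
\eqref{bethe}. In particular, $\psi_\br$ and $\cZ_N$ are symmetric
polynomials.

To set all $u_j$ equal to $t$, multiply \eqref{bethe} by
$\prod_{j<k}(u_k-u_j)$ and take the coefficient of $\prod_j(u_j-t)^{j-1}$
in the Taylor expansion at $(t,\dots,t)$. On the left we get
$\psi_\br(t,\dots,t)$, because the Vandermonde product is homogeneous in
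the $u_j-t$ and contains this monomial with coefficient $1$. On the right
stands the antisymmetrisation of
$\prod_j u_j^{r_j-1}\prod_{j<k}e(u_j,u_k)$. Hence
\begin{equation}
\psi_\br(t,\dots,t)=\oint_{C_t}\prod_{j=1}^s u_j^{r_j-1}
\prod_{j<k}e(u_j,u_k)\det_{1\leq j,k\leq s}\{(u_k-t)^{-j}\}\,
\frac{\rmd^s u}{(2\pi\rmi)^s}.
\end{equation}
The determinant equals $\prod_{j<k}(u_j-u_k)\prod_j(u_j-t)^{-s}$. The
substitution $u_j=tw_j$, together with \eqref{norm}, gives \eqref{top}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Calculation of $\Zbot{\br}$}

Fix $\eps>0$ such that $e(u,u')\neq0$ for $|u|,|u'|\leq\eps$. In this
section all integrals are over the circles $|u_j|=\eps$. Let
$\Phi(u_1,\dots,u_s)$ be symmetric and holomorphic on the closed polydisc
$|u_j|\leq\eps$. Then $\Phi/A_s$ is also holomorphic there, and we write
\begin{equation}\label{coef}
\coef{\Phi}{\br}=\oint\frac{\Phi}{A_s}\prod_{j=1}^s\frac{1}{u_j^{r_j}}\,
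\frac{\rmd^s u}{(2\pi\rmi)^s}
\end{equation}
for its Taylor coefficients; for $s=0$ this means
$\coef{\Phi}{\varnothing}=\Phi$. They vanish if $r_1=0$, and are
$O(\eps^{-|\br|})$. We first show that they obey the recursion
\eqref{recchi}:
\begin{equation}\label{dual}
\sum_{\br\in\cP_s}W(\br,\bq;v)\coef{\Phi}{\br}=\coef{\Phi(v,\cdot)}{\bq}
\qquad(\bq\in\cP_{s-1},\ 0<|v|<\eps).
\end{equation}

Apply the lemma with $n=s$ and $(y_0,\dots,y_s)=(0,q_1,\dots,q_{s-1},M)$,
where $M>q_{s-1}$, and with $v$ and all $u_j$ replaced by their inverses.
We have
\begin{equation*}
f(1/u,1/v)=f(v,u),\qquad e(1/u,1/v)=e(v,u)/(uv).
\end{equation*}
So a negligible term becomes $e(u_j,u_{j+1})$ times a function symmetric in
$u_j,u_{j+1}$. After multiplication by $\Phi/A_s$ it is antisymmetric in
these variables, and its integral is zero. Therefore, whenever
$|v|\neq0,\eps$,
\begin{multline}\label{dualM}
\sum_{\substack{\br\in\cP_s\\ y_{j-1}\leq r_j\leq y_j}}
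v^{|\br|}\coef{\Phi}{\br}\prod_{j=1}^s\mu_{1/v}(y_{j-1},r_j,y_j)
\\
=\sum_{i=0}^s\oint\frac{\Phi}{A_s}
\prod_{j\leq i}f(v,u_j)\Big(\frac{v}{u_j}\Big)^{y_{j-1}}
\prod_{j>i}f(u_j,v)\Big(\frac{v}{u_j}\Big)^{y_j}
\frac{\rmd^s u}{(2\pi\rmi)^s}.
\end{multline}
Take $|v|<\eps$ and let $M\to\infty$. By \eqref{W2}, the left side tends to
$e(v,v)v^{|\bq|}$ times the series in \eqref{dual}. This series converges
locally uniformly in $|v|<\eps$, since only $r_s$ is unbounded in it. On
the right, every term with $i<s$ contains $(v/u_s)^M$ and tends to zero. In
the term $i=s$ we have $y_0=0$, so the only pole in $u_1$ is the simple
pole of $f(v,u_1)$ at $u_1=v$, where $f(v,u_1)$ has residue $e(v,v)$. At
this pole the factors $f(v,u_j)$, $j\geq2$, cancel against the same factors
in $A_s$. What remains is $e(v,v)v^{|\bq|}\coef{\Phi(v,\cdot)}{\bq}$, and
\eqref{dual} is proved.

Next we deduce that
\begin{equation}\label{chi}
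\chi_\br(u_{s+1},\dots,u_N)=\coef{\cZ_N(\cdot,u_{s+1},\dots,u_N)}{\br}
\qquad(\br\in\cP_s,\ 0\leq s\leq N).
\end{equation}
For $s=0$ this is \eqref{cZ}. Assume it for $s-1$, fix $u_{s+1},\dots,u_N$,
and let $g_\br$ be the difference of the two sides of \eqref{chi}. By
\eqref{recchi}, \eqref{dual} and the symmetry of $\cZ_N$,
\begin{equation*}
\sum_{\br'\in\cP_s}W(\br',\bq;v)\,g_{\br'}=0
\qquad(\bq\in\cP_{s-1},\ 0<|v|<\eps).
\end{equation*}
If $g$ is not zero, choose $\br$ with $g_\br\neq0$ and $r_1$ minimal, and
take $q_j=r_{j+1}-1$. By \eqref{m} and \eqref{W}, the term $\br'=\br$ is
$g_\br v^{r_1-1}+O(v^{r_1})$, while all other terms are divisible by
$v^{r_1}$. This contradiction proves \eqref{chi}.

It remains to show that
\begin{equation}\label{Zh}
\frac{\cZ_N(tz_1,\dots,tz_s,t,\dots,t)}{\cZ_N(t,\dots,t)}
=h_{N,s}(z_1,\dots,z_s).
\end{equation}
Put $\bar u=2\Delta-1/u$, so that $e(u_j,u_k)=u_j(u_k-\bar u_j)$. Formula
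\eqref{bethe} for $\br=(1,\dots,n)$ then reads
\begin{equation}\label{ZD}
\cZ_n(u_1,\dots,u_n)\,\frac{\prod_{j<k}(u_k-u_j)}{\prod_j u_j^{n-1}}
=\sum_{P}\sgn P\prod_{j<k}(u_{P_k}-\bar u_{P_j})=:D_n,
\end{equation}
where $P$ runs over the permutations of $1,\dots,n$. This sum is a
determinant:
\begin{equation}\label{Dn}
D_n=\det_{1\leq j,k\leq n}\{d_j(u_k)\},\qquad
d_j(u)=\frac{u^j-\bar u^j}{u-\bar u}.
\end{equation}
For $n=1$ this is clear. For $n>1$, group the terms of $D_n$ by the value
$k=P_n$. By induction we obtain the expansion along the last row of the
determinant in \eqref{Dn}, with $d_n(u_k)$ replaced by
\begin{equation*}
\prod_{j\neq k}(u_k-\bar u_j)=\frac{p(u_k)-p(\bar u_k)}{u_k-\bar u_k},
\qquad p(x)=\prod_{j=1}^n(x-\bar u_j).
\end{equation*}
As $p$ is monic of degree $n$ and does not depend on $k$, this row differs
from the row $d_n(u_k)$ by a linear combination of the preceding rows. This
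proves \eqref{Dn}.

Regard \eqref{ZD} and \eqref{Dn} as functions of $u=u_1$. They show that,
for distinct nonzero $u_2,\dots,u_n$, the function
$\cZ_n(u,u_2,\dots,u_n)\prod_{k\geq2}(1-u_k/u)$ lies in the span of
$d_1,\dots,d_n$. This space is finite-dimensional, so we may let
$u_2,\dots,u_n\to t$. By \eqref{hZ}, it contains
\begin{equation*}
\phi_n(u)=(1-t/u)^{n-1}h_n(u/t).
\end{equation*}
Since $h_n(1)=1$, the function $\phi_n$ vanishes at $u=t$ to order exactly
$n-1$. Thus $\phi_1,\dots,\phi_N$ are linearly independent, and so form a
basis of the span of $d_1,\dots,d_N$. Consequently $D_N$ is a constant
multiple of $\det\{\phi_j(u_k)\}$. Comparing \eqref{ZD} with \eqref{hNs},
we find
\begin{equation*}
\cZ_N(tz_1,\dots,tz_N)=\mathrm{const}\cdot h_{N,N}(z_1,\dots,z_N).
\end{equation*}
At $z_s=1$ the last column of the determinant in \eqref{hNs} is
$(1,0,\dots,0)$, and expansion along it gives
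$h_{N,s}(z_1,\dots,z_{s-1},1)=h_{N,s-1}(z_1,\dots,z_{s-1})$. We set
$z_N,z_{N-1},\dots$ equal to $1$ in turn. Since $h_{N,1}(1)=1$, the
constant is $\cZ_N(t,\dots,t)$, and \eqref{Zh} follows.

Combining \eqref{norm}, \eqref{chi} and \eqref{Zh}, we arrive at
\begin{equation}\label{botu}
\Zbot{\br}=\frac{Z_N}{c^sa^{s(N-1)}}\,
\coef{h_{N,s}(u_1/t,\dots,u_s/t)}{\br}.
\end{equation}
The substitution $u_j=tz_j$ in \eqref{coef} produces the factor
$t^{s(s-1)/2}\prod_jt^{1-r_j}=\prod_jt^{j-r_j}$ and turns \eqref{botu} into
\eqref{bot}. The theorem is proved.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Emptiness formation probability}

The emptiness formation probability $F_N^{(r,s)}$, $1\leq r\leq N$, is the
probability that all up arrows of the $s$th row lie in the first $r$
columns. By \eqref{norm} and \eqref{botu},
\begin{equation}\label{efpsum}
F_N^{(r,s)}=\sum_{\br\in\cP_s,\ r_s\leq r}
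\psi_\br(t,\dots,t)\coef{\Phi}{\br},\qquad
\Phi=h_{N,s}(u_1/t,\dots,u_s/t).
\end{equation}
In \cite{CP11} the evaluation of this sum was reduced to an
antisymmetrisation identity, and it was completed in \cite{CCP19} by means
of a more general one. With the lemma, the sum can be done one line at a
time, and no such identity is needed.

Take $\eps<t$, and use \eqref{dualM} with $v=t$, $M=r+1$ and
$q_{s-1}\leq r$. We must omit the terms with $r_s=M$. In the lemma, the
terms with $x_n=y_n$ add up to $S_{n-1}\,v(u_n/v)^{y_n}$. Since
$T_n=T_{n-1}\beta_n+\alpha_1\cdots\alpha_n$, omitting them amounts, up to
negligible terms, to subtracting $v(u_n/v)^{y_n}$ from $\beta_n$. In
\eqref{dualM}, the factor $f(u_s,t)(t/u_s)^{M}$ is thus replaced by
\begin{equation*}
\Big(f(u_s,t)-\frac1t\Big)\Big(\frac{t}{u_s}\Big)^{r+1}
=\frac{e(t,t)}{t-u_s}\Big(\frac{t}{u_s}\Big)^{r}.
\end{equation*}
The point $t$ now lies outside the contours, so the terms with $i\geq1$ are
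holomorphic in $u_1$ and vanish. The term $i=0$ gives
\begin{equation}\label{step}
\sum_{\br\in\cP_s,\ r_s\leq r}W(\br,\bq;t)\coef{\Phi}{\br}
=\coef{\Phi'}{\bq},
\end{equation}
where
\begin{equation*}
\Phi'(u_1,\dots,u_{s-1})=\oint\Phi\,
\prod_{j<s}\frac{f(u_j,t)}{f(u_j,u_s)}\,
\frac{(t/u_s)^r}{t-u_s}\,\frac{\rmd u_s}{2\pi\rmi}.
\end{equation*}
The function $\Phi'$ is again symmetric and holomorphic on the polydisc. By
\eqref{recpsi} and \eqref{step}, the sum in \eqref{efpsum} is unchanged
when $(s,\Phi)$ is replaced by $(s-1,\Phi')$. After $s$ such steps we have
\begin{equation*}
F_N^{(r,s)}=\oint\frac{\Phi}{A_s}\prod_{j=1}^s
\frac{f(u_j,t)^{s-j}}{t-u_j}\Big(\frac{t}{u_j}\Big)^r
\frac{\rmd^s u}{(2\pi\rmi)^s}.
\end{equation*}
With $u_j=tz_j$ this is the representation of \cite{CP08}:
\begin{multline}
F_N^{(r,s)}=(-1)^s\oint_{C_0}\prod_{j=1}^s
\frac{[(t^2-2\Delta t)z_j+1]^{s-j}}{z_j^r(z_j-1)^{s-j+1}}
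\prod_{j<k}\frac{z_j-z_k}{t^2z_jz_k-2\Delta tz_j+1}
\\ \times
h_{N,s}(z_1,\dots,z_s)\,\frac{\rmd^s z}{(2\pi\rmi)^s}.
\end{multline}

To conclude, the three integral representations all come from one sum over
interlacing positions. The Bethe wave function keeps every term of $T_n$.
The lower partition function keeps only $\alpha_1\cdots\alpha_n$, and the
emptiness formation probability only $\beta_1\cdots\beta_n$, with its last
factor modified.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
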